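\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\m}{\mathbf}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\jn}{\vee}
\newcommand{\mt}{\wedge}
\newcommand{\tr}[3]{\langle #1,#2,#3\rangle}

\begin{document}

\begin{frontmatter}

\title{Lattice-ordered pregroups are not conservative over pregroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Galatos and Gallardo proved that Lambek's pregroup $\m F(\Z)$ generates the variety $\mathsf{DLP}$ of distributive $\ell$-pregroups, and they found a generator for each periodic variety $\mathsf{LP_n}$. We show that no such generation theorem is possible for pregroups: there is an inequality without lattice operations that holds in every $\ell$-pregroup, distributive or not, but fails in free pregroups. So Lambek's pregroup calculus is incomplete for $\m F(\Z)$, meet and join cannot be added to it conservatively, and, in contrast to free groups, no non-trivial free pregroup embeds in an $\ell$-pregroup.

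We then prove that finitely many further axioms cannot close the gap. For the variety of all $\ell$-pregroups, and for every subvariety of $\mathsf{DLP}$ that does not consist of $\ell$-groups, the valid lattice-free inequalities have no basis in finitely many variables and are coNP-hard to recognize. The problem is coNP-complete for $\m F(\Z)$ and, when $n\geq 2$, for $\m F_n(\Z)$ and $\mathsf{LP_n}$, whereas Lambek's calculus is decidable in polynomial time.

Finally, we show that Buszkowski's theorem on the context-freeness of pregroup grammars fails over $\ell$-pregroups, even when the types contain no lattice operations. Over $\m F(\Z)$, one such grammar generates a $\Sigma_2^p$-complete language.
\end{abstract}
\end{frontmatter}

\section{Introduction}

A \emph{pregroup} is a monoid with a partial order, preserved by multiplication, in which every element $a$ has a \emph{left inverse} $a^\ell$ and a \emph{right inverse} $a^r$ in the sense that
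$$a^{\ell}a\leq 1\leq aa^{\ell}\quad\text{and}\quad aa^{r}\leq 1\leq a^{r}a.$$
When the order is a lattice, and $\mt$ and $\jn$ are counted among the operations, one speaks of an \emph{$\ell$-pregroup}. These algebras form a variety $\mathsf{LP}$. Asking the two inverses to agree gives partially ordered groups in the first case and $\ell$-groups in the second.

The two notions have been studied for different reasons. Lambek \cite{La} proposed free pregroups as a tool for the grammar of natural languages. The inequalities valid in all pregroups are those derivable in his \emph{pregroup calculus}, also known as compact bilinear logic. Buszkowski \cite{Bu1,Bu2} showed that this calculus has cut-free sequent systems, that it is decidable in polynomial time, and that its grammars generate only context-free languages. The standard example of a pregroup that is not a group is the \emph{Lambek pregroup} $\m F(\Z)$, which consists of the order-preserving maps on $\Z$ that are unbounded above and below; see \cite{La,Ba}.

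On the other hand, $\ell$-pregroups have been studied as residuated lattices \cite{GJKO} to which much of the theory of $\ell$-groups extends. The distributive ones act faithfully on chains \cite{GH}, and Galatos and Gallardo \cite{GG1} proved that their variety $\mathsf{DLP}$ is generated by $\m F(\Z)$ and has a decidable equational theory. The varieties $\mathsf{LP_n}$ of \emph{$n$-periodic} $\ell$-pregroups, defined by $x^{\ell^n}=x^{r^n}$, lie inside $\mathsf{DLP}$ \cite{GJ}. In \cite{GG2} Galatos and Gallardo obtained a generator and a decision procedure for each of them, with the $n$-periodic part $\m F_n(\Z)$ of $\m F(\Z)$ as the basic building block. More recently, Galatos and Santschi axiomatized the varieties generated by the algebras $\m F_n(\Z)$ \cite{GS1} and proved that all proper subvarieties of $\mathsf{DLP}$ are periodic \cite{GS2}.

\medskip

These results lead to a basic question about the relation between the two theories. Does $\m F(\Z)$ also generate all pregroups, that is, is Lambek's calculus complete for Lambek's model? Failing that, does every lattice-free inequality valid in all $\ell$-pregroups hold in all pregroups? To our knowledge neither question has been settled, and the neighboring cases all suggest a positive answer. Free groups are orderable, so the answer is positive for $\ell$-groups. For residuated lattices, involutive or not, the lattice operations are conservative by cut elimination \cite{GJKO}. Also, adding inverses to distributive $\ell$-monoids yields no new equations \cite{CGMS}. We prove that both answers are negative, and that the difference between the two theories is large.

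In Section~\ref{s: law} we show that any two elements $a,b\geq 1$ of an $\ell$-pregroup satisfy
$$ba\leq ab\,(ba)^{rr}.$$
For $a=xx^\ell$ and $b=yy^\ell$ this inequality fails in the free pregroup, and in the free $n$-periodic pregroup for every $n\geq 2$ (Theorem~\ref{t: law}). Whether all $\ell$-pregroups are distributive is left open in \cite{GJKP,GG2}, and our proof does not use distributivity. The absence of an analytic calculus for $\ell$-pregroups is noted as an obstacle in \cite{GG2}. Our inequality rules out the obvious way of obtaining one: if rules introducing $\mt$ and $\jn$ are added to a calculus for pregroups, then the result cannot both be complete for $\mathsf{LP}$ and have the subformula property.

In Section~\ref{s: complexity} we use the same mechanism to translate propositional clauses into lattice-free inequalities. Unsatisfiable sets of clauses yield inequalities that hold in all $\ell$-pregroups, and satisfiable ones yield inequalities that fail in every distributive $\ell$-pregroup other than an $\ell$-group. Hence the lattice-free fragment is coNP-hard for every class of $\ell$-pregroups containing one such algebra. It is coNP-complete for $\m F(\Z)$ and, when $n\geq 2$, for $\m F_n(\Z)$ and $\mathsf{LP_n}$ (Theorems~\ref{t: hard} and~\ref{t: complete}). The known hardness results for $\ell$-groups \cite{GM,MS} depend on the lattice operations. For $n=1$, the lattice-free fragment of $\mathsf{LP_n}$ is just the word problem for free groups.

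In Section~\ref{s: basis} we prove our main result, Theorem~\ref{t: basis}. For $\mathsf{LP}$, and for every subvariety of $\mathsf{DLP}$ that does not consist of $\ell$-groups, the lattice-free inequalities cannot be axiomatized in finitely many variables. In particular, no finite list of axioms makes Lambek's calculus complete for $\m F(\Z)$. The closest earlier result that we know is the theorem of Metcalfe and Santschi \cite{MS} that the semiring reducts of a non-trivial class of $\ell$-groups have no finite basis; there the inverses are dropped and a lattice operation is kept. Our proof builds periodic pregroups from spaces with a distance function. An inequality in few variables sees only a small part of the space, and we arrange that every small part is an average of copies of the space underlying $\m F_n(\Z)$, while the whole is not.

In Section~\ref{s: grammars} we turn to grammars, for which the addition of further operations has been a matter of debate \cite{La2}. We show that the mere presence of meet and join in the logic increases the generative power. A grammar whose types use neither operation can generate, over $\ell$-pregroups, a language that is not context-free and is $\Sigma_2^p$-hard (Theorem~\ref{t: grammar}).

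\section{A law of $\ell$-pregroups that fails in pregroups}\label{s: law}

In this section we fix notation, prove the two algebraic lemmas on which the paper rests, and derive the inequality displayed in the introduction.

\subsection{Pregroups and functional $\ell$-pregroups}

In a pregroup the maps $a\mapsto a^\ell$ and $a\mapsto a^r$ are mutually inverse, and they reverse both the order and the multiplication. In an $\ell$-pregroup they therefore interchange meets and joins; moreover, multiplication distributes over both meets and joins. See \cite{GJ,GJKO} for these facts.

We write $a^{(j)}$ for the result of applying ${}^\ell$ to $a$ exactly $j$ times, where negative $j$ refers to ${}^r$. Following \cite{GS2}, we put $a^{[j]}:=a^{(2j)}$; each map $a\mapsto a^{[j]}$ is an automorphism. An element $a$ is \emph{positive} if $1\leq a$, and in that case $a^\ell,a^r\leq 1$. If $u$ is positive, then so is $a^rua$ for every $a$. Every element $aa^\ell$ is a positive idempotent. Conversely, a positive idempotent $e$ satisfies $ee^\ell=e$, because $e\leq eee^\ell=ee^\ell\leq e$.

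A \emph{letter} is an expression $x^{(j)}$, where $x$ is a variable and $j\in\Z$ is its \emph{exponent}. A \emph{word} is a product of letters. A \emph{pregroup inequality} is an expression $u\leq v$, where $u$ and $v$ are terms in $\cdot,1,{}^\ell,{}^r$. It is equivalent to $1\leq vu^\ell$ and to $uv^r\leq 1$, so it can be brought in polynomial time to the form $1\leq w$, with $w$ a word. Embeddings of pregroups are required to preserve and reflect the order.

For a chain $\m\Omega$, the $\ell$-pregroup $\m F(\m\Omega)$ consists of the order-preserving maps on $\m\Omega$ that have residuals and dual residuals of all orders, with composition and the pointwise order. Thus
$$f(p)\leq q\iff p\leq f^r(q),\qquad f^\ell(p)\leq q\iff p\leq f(q).$$
Its $n$-periodic elements, those with $f^{[n]}=f$, form the subalgebra $\m F_n(\m\Omega)$. A chain is \emph{integral} if each point lies in an interval isomorphic to $\Z$. In such a chain $p+j$ makes sense for all points $p$ and all $j\in\Z$. We use the following results of Galatos and Gallardo.

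\begin{lemma}\textnormal{\cite{GG1,GG2}}\label{l: known}
Let $n\geq 1$.
\begin{enumerate}
\item Every distributive $\ell$-pregroup embeds in $\m F(\m\Omega)$ for an integral chain $\m\Omega$, and $\m F(\Z)$ generates $\mathsf{DLP}$.
\item If $\m\Omega$ is integral and $f\in F(\m\Omega)$, then $f^{[j]}(p)=f(p-j)+j$ for all $p$ and $j$.
\item $\mathsf{LP_n}$ is generated by $\m F_n(\mathbb Q\overrightarrow{\times}\Z)$. The elements of this algebra are the maps $(i,p)\mapsto(g(i),f_i(p))$, where $g$ is an order automorphism of $\mathbb Q$ and all $f_i$ are in $F_n(\Z)$.
\item A finite partial map $g$ on $\Z$ extends to an element of $F_n(\Z)$ iff $p\leq q+jn$ implies $g(p)\leq g(q)+jn$, for all $p,q$ in its domain and all $j\in\Z$.
\end{enumerate}
\end{lemma}

\subsection{Removing powers}

By Lemma~\ref{l: known}(2), every $z\in F(\Z)$ satisfies $zz^{(3)}(p)=z(z^\ell(p-1)+1)\geq p-1$. So $zz^{(3)}$ never moves a point down by more than one step, however large the jumps of $z$ are. The next lemma expresses this fact in a form that holds in all $\ell$-pregroups.

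\begin{lemma}\label{l: one step}
For all elements $a,b,z$ of an $\ell$-pregroup,
\begin{enumerate}
\item $1\leq a^rzz^{(3)}b\,\jn\,b^ra$,
\item $a\mt b\leq 1\jn azz^{(3)}b$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For any $u,v$ we have
$$1\leq (u\mt v)^r(u\mt v)=u^r(u\mt v)\jn v^r(u\mt v)\leq u^rv\jn v^ru.$$
Take $u=z^{(1)}a$ and $v=z^{(3)}b$. Then $u^rv=a^rzz^{(3)}b$ and $v^ru=b^rz^{(2)}z^{(1)}a\leq b^ra$.

(2) Let $d=a\mt b$. By (1), $1\leq zz^{(3)}d\jn d^r$. Multiplying on the left by $d$ gives $d\leq dzz^{(3)}d\jn dd^r\leq azz^{(3)}b\jn 1$.
\end{proof}

\begin{lemma}\label{l: root}
Let $c$ and $k$ be positive elements of an $\ell$-pregroup. If $c\leq k^N$ for some $N\geq 1$, then $c\leq kc^{rr}$.
\end{lemma}

\begin{proof}
Put $w=c^{rr}c^\ell$, so that $w=zz^{(3)}$ for $z=c^{rr}$. Lemma~\ref{l: one step}(1), with $a=k^\ell$ and $b=1$, gives $1\leq kw\jn k^\ell$. Multiplying on the left by $(k^\ell)^j\leq 1$, we get
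$$(k^\ell)^j\leq kw\jn (k^\ell)^{j+1}\qquad\text{for all }j\geq 0.$$
By induction, $1\leq kw\jn(k^\ell)^N$. Now $(k^\ell)^N\leq c^\ell\leq w\leq kw$, so $1\leq kw$. Hence $c\leq kc^{rr}c^\ell c\leq kc^{rr}$.
\end{proof}

In $\m F(\Z)$ there is a version with a weaker hypothesis, which also shows why the lemma is true.

\begin{lemma}\label{l: support}
Let $c,k\in F(\Z)$ be positive. If $k$ moves every point that $c$ moves, then $c\leq kc^{rr}$.
\end{lemma}

\begin{proof}
Let $q=c(p)$. If $q=p$, then $q\leq kc^{rr}(p)$ by positivity. If $q>p$, then $c(q-1)\geq c(p)=q$, so $c$ moves $q-1$ and hence $k(q-1)\geq q$. Since $c^{rr}(p)=c(p+1)-1\geq q-1$, we again get $q\leq kc^{rr}(p)$.
\end{proof}

\subsection{Free pregroups}

We recall Lambek's construction \cite{La}, allowing for periodicity. Let $E$ be $\Z$, or $\Z/2n\Z$ with $n\geq 2$, and read the exponents of letters in $E$. A \emph{contraction} deletes a factor $x^{(j+1)}x^{(j)}$ from a word, and an \emph{expansion} inserts a factor $x^{(j)}x^{(j+1)}$. Put $u\leq v$ if $v$ is obtained from $u$ by finitely many such steps, and identify words that are below each other. The result is the free pregroup if $E=\Z$, and the free $n$-periodic pregroup otherwise.

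A \emph{linking} of a word is a partition of its positions into non-crossing pairs, called \emph{links}, such that each link has some $x^{(j)}$ at its left end and $x^{(j+1)}$ at its right end. For $E=\Z$ the following is a consequence of Lambek's switching lemma \cite{La}. We include a proof that covers the periodic case too.

\begin{lemma}\label{l: linking}
If $1\leq w$ in the pregroup just described, then $w$ has a linking.
\end{lemma}

\begin{proof}
The empty word has a linking, and expansions preserve this property. Consider a contraction of the letters $x^{(j+1)}x^{(j)}$ at positions $i,i+1$ of a linked word. They are not linked to each other, as $j\neq j+2$ in $E$. Let $s$ and $t$ be the partners of $i$ and $i+1$, respectively. Since links do not cross, there are three cases. If $s<i<t$, then $s,t$ have exponents $j,j+1$. If $t<s<i$, then $t,s$ have exponents $j-1,j$. If $i<t<s$, then $t,s$ have exponents $j+1,j+2$. In each case, joining the two old links into a single link between $s$ and $t$ gives a linking of the contracted word.
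\end{proof}

\begin{theorem}\label{t: law}
Let $a=xx^\ell$ and $b=yy^\ell$. The pregroup inequality $ba\leq ab(ba)^{rr}$ holds in every $\ell$-pregroup. It fails in the free pregroup on one generator and, for every $n\geq 2$, in the free $n$-periodic pregroup on two generators.
\end{theorem}

\begin{proof}
Since $a$ and $b$ are positive, $1\leq ba\leq (ab)^2$. So the inequality holds in all $\ell$-pregroups by Lemma~\ref{l: root}.

The inequality is equivalent to $1\leq w$, where $w=ab\,b^{rr}a^{rr}a^\ell b^\ell$ is the word
$$x^{(0)}x^{(1)}\;\;y^{(0)}y^{(1)}y^{(-2)}y^{(-1)}\;\;x^{(-2)}x^{(-1)}x^{(2)}x^{(1)}\;\;y^{(2)}y^{(1)}.$$
Suppose that $w$ has a linking, and note that $\pm1,\pm2$ are non-zero in $E$. The last letter must be linked to the only $y^{(0)}$, at position $3$. So the letter $x^{(1)}$ at position $10$ has its partner among the positions $4,\ldots,11$. But there is no $x^{(0)}$ at positions $4,\ldots,9$, and there is no $x^{(2)}$ at position $11$. By Lemma~\ref{l: linking}, the inequality fails in the free pregroup and in the free $n$-periodic pregroup on $x,y$. For $E=\Z$ the same argument applies after substituting $x^{(6)}$ for $y$.
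\end{proof}

\begin{corollary}\label{c: free}
Lambek's calculus is not complete for $\m F(\Z)$, nor for any other class of $\ell$-pregroups. No free pregroup on a non-empty set embeds in an $\ell$-pregroup.
\end{corollary}

\section{The complexity of pregroup inequalities}\label{s: complexity}

The hypothesis of Lemma~\ref{l: root} does not depend on the order or the multiplicity of the positive factors of $k$. So these factors behave like the members of a set of clauses, and in this section we make the analogy exact.

\subsection{From clauses to inequalities}

Let $V$ be a finite set of propositional variables with a distinguished member $c$. A \emph{system} over $V$ is a finite set $\Gamma$ of clauses of the following three kinds: \emph{splits} $q\to p\jn p'$, \emph{exclusions} $\neg(p\mt q)$, and \emph{denials} $\neg p$. A \emph{model} of $\Gamma$ is a truth assignment that satisfies all its clauses and makes $c$ true.

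Given a 3-CNF formula $\varphi$, let $\Gamma_\varphi$ have as variables $c$, all the literals over the variables of $\varphi$, and a new variable $q_D$ for each clause $D$. Its clauses are the exclusions $\neg(l\mt\bar l)$ for complementary literals $l,\bar l$, together with the splits $c\to l_1\jn q_D$ and $q_D\to l_2\jn l_3$ for each clause $D=l_1\jn l_2\jn l_3$ of $\varphi$. The literals true in a model of $\Gamma_\varphi$ form a consistent set that meets every clause of $\varphi$, and every assignment satisfying $\varphi$ gives a model. So it is NP-hard to decide whether a system has a model.

We now read the members of $V$ as names for positive elements. Put
$$\tau(u):=c^\ell c^{[2]}\,u\,c^{[1]},$$
and associate a term $k_C$ with each clause $C$ as follows:
$$k_C:=\begin{cases}
\tau\big((p^{[2]})^r(p'^{[2]})^r\,c^{[1]}\,p'^{[2]}\,q\,p^{[2]}\big) & \text{if $C$ is }q\to p\jn p',\\[2pt]
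\tau\big(p^{[1]}q\big) & \text{if $C$ is }\neg(p\mt q),\\[2pt]
p & \text{if $C$ is }\neg p.
\end{cases}$$
Let $k_\Gamma$ be the product of the terms $k_C$, for $C\in\Gamma$, in any order. Since $c^\ell=(c^{[1]})^r$, the map $\tau$ preserves positivity. So $1\leq k_C\leq k_\Gamma$ whenever all the variables have positive values. We define $\varepsilon_\Gamma$ to be the pregroup inequality obtained from
$$c\leq k_\Gamma\,c^{rr}$$
by substituting $x_px_p^\ell$ for each $p\in V$, where the $x_p$ are distinct variables.

\subsection{Systems without a model}

\begin{lemma}\label{l: clauses}
Give the variables positive values in an $\ell$-pregroup.
\begin{enumerate}
\item If $C$ is $\neg(p\mt q)$, then $p\mt q\leq k_C$.
\item If $C$ is $q\to p\jn p'$, then $c\mt q\leq p'p\,k_C$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases $k_C=\tau(u)$ with $u\geq g^{[1]}q$, where $g=p$ in (1) and $g=p^\ell p'^\ell c$ in (2). Put $z=g^rc^\ell$. Then $z^{(3)}=c^{[2]}g^{[1]}$, so
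$$gzz^{(3)}q=gg^rc^\ell c^{[2]}g^{[1]}q\leq c^\ell c^{[2]}u\leq k_C.$$
In (1) this gives $1\jn pzz^{(3)}q\leq k_C$. In (2) we have $c\leq p'pg$, so $1\jn czz^{(3)}q\leq p'p\,k_C$. Both claims now follow from Lemma~\ref{l: one step}(2).
\end{proof}

The proof of the next lemma adapts the classical argument that the values of an $\ell$-group are prime; see \cite{Da}. It uses only the distributivity of multiplication over meets.

\begin{lemma}\label{l: sound}
If $\Gamma$ has no model, then $c\leq k_\Gamma c^{rr}$ for all positive values of the variables in any $\ell$-pregroup.
\end{lemma}

\begin{proof}
Suppose that the inequality fails. By Lemma~\ref{l: root}, $c$ is below no power of $k_\Gamma$. Call a set of positive elements \emph{closed} if it is a submonoid and contains every positive element below one of its members. The positive elements below powers of $k_\Gamma$ form a closed set omitting $c$. By Zorn's lemma, it extends to a closed set $M$ that is maximal among those omitting $c$.

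We claim that if $a,b$ are positive and not in $M$, then $a\mt b\notin M$. For positive $u,v,w$ we have
$$u\mt vw\leq u^2\mt uw\mt vu\mt vw=(u\mt v)(u\mt w),$$
and repeated use of this gives $u^N\mt v^N\leq(u\mt v)^{N^2}$. The positive elements lying below some $(da)^N$, with $d\in M$, form a closed set containing $M$ and $a$. By maximality this set contains $c$, and the same holds for $b$. Thus there are $d\in M$ and $N$ with
$$c\leq (da)^N\mt(db)^N\leq (da\mt db)^{N^2}=\big(d(a\mt b)\big)^{N^2}.$$
As $c\notin M$, the claim follows.

Declare a variable true iff its value is not in $M$. Then $c$ is true, and $k_C\in M$ for all $C\in\Gamma$. So every denial is satisfied. By Lemma~\ref{l: clauses}(1) and the claim, every exclusion is satisfied. If $q\to p\jn p'$ is in $\Gamma$ and $p,p'\in M$, then $c\mt q\in M$ by Lemma~\ref{l: clauses}(2), and hence $q\in M$. So $\Gamma$ has a model.
\end{proof}

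\subsection{Systems with a model}

In an integral chain with a chosen point $0$, we write $j$ for $0+j$.

\begin{lemma}\label{l: countermodel}
Fix a model of $\Gamma$, and give the variables positive values in $\m F(\m\Omega)$, where $\m\Omega$ is integral. Suppose that every true variable fixes $-1$ and $1$ and sends $0$ to $1$, and that every false variable fixes $-2,-1,0,1$. Then $c\not\leq k_\Gamma c^{rr}$.
\end{lemma}

\begin{proof}
We compute using Lemma~\ref{l: known}(2). Since $c(0)=1$ and $c^{rr}(0)=c(1)-1=0$, it suffices to show $k_C(0)\leq 0$ for all $C\in\Gamma$. This is clear for denials. Also $c^{[1]}(0)=0$, $c^{[2]}(1)=1$ and $c^\ell(1)\leq 0$. So for $k_C=\tau(u)$ it suffices to show $u(0)\leq 1$.

For an exclusion, $u(0)=p(q(0)-1)+1$. This is $0$ if $q$ is false. If $q$ is true, then $p$ is false and $u(0)=1$.

For a split, write $P=p^{[2]}$ and $P'=p'^{[2]}$, so that $u=P^rP'^rc^{[1]}P'qP$. If $p$ and $p'$ are false, then so is $q$. In this case $P,q,P',c^{[1]}$ all fix $0$, so $u(0)\leq 0$. Now assume that $p$ or $p'$ is true. As $P,q,P'$ fix $1$, we have $c^{[1]}P'qP(0)\leq c^{[1]}(1)=2$. One of $P,P'$ sends $2$ to $3$, so its right inverse sends $2$ to a point $\leq 1$. The other right inverse lies below the identity map. Hence $u(0)\leq 1$.
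\end{proof}

\begin{lemma}\label{l: idempotent}
Let $\m L$ be a subalgebra of $\m F(\m\Omega)$ that is not an $\ell$-group, where $\m\Omega$ is integral. Then, for a suitable choice of the point $0$, some positive idempotent $e\in L$ fixes $-1$ and $1$ and sends $0$ to $1$.
\end{lemma}

\begin{proof}
There is $h\in L$ with $g:=hh^\ell\neq 1$, since otherwise the monoid $\m L$ is a group. Let $A$ be the set of fixed points of the positive idempotent $g$. Then $g(p)$ is the least point of $A$ above or equal to $p$, and $g^r(p)$ is the greatest point of $A$ below or equal to $p$. We have
$$gg^{(-3)}(p)=g\big(g^r(p+1)-1\big)\leq g^r(p+1)\leq p+1,$$
with equality throughout iff $p+1\in A$ and $p\notin A$. Hence $e:=1\jn gg^{(-3)}$ sends each such $p$ to $p+1$ and fixes all other points. No two such points are adjacent, so $e$ is idempotent and fixes both neighbors of any point it moves. Finally, if $q\notin A$, then $e$ moves $g(q)-1$, and we take this point as $0$.
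\end{proof}

\subsection{Hardness and completeness}

\begin{theorem}\label{t: hard}
Let $\mathsf K$ be a class of $\ell$-pregroups containing a distributive $\ell$-pregroup that is not an $\ell$-group. Then $\varepsilon_\Gamma$ holds in $\mathsf K$ iff $\Gamma$ has no model. In particular, validity of pregroup inequalities in $\mathsf K$ is coNP-hard.
\end{theorem}

\begin{proof}
If $\Gamma$ has no model, apply Lemma~\ref{l: sound}. Otherwise, fix a model, represent the given member of $\mathsf K$ on an integral chain, and take $e$ from Lemma~\ref{l: idempotent}. Send $x_p$ to $e$ if $p$ is true and to $1$ if $p$ is false. As $ee^\ell=e$, Lemma~\ref{l: countermodel} shows that $\varepsilon_\Gamma$ fails. The inequality $\varepsilon_\Gamma$ has boundedly many letters per clause, so it is computed from $\Gamma$ in polynomial time.
\end{proof}

For the matching upper bound we use a variant of the diagrams of \cite{GG1,GG2}.

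\begin{theorem}\label{t: complete}
Validity of pregroup inequalities is coNP-complete for $\m F(\Z)$, equivalently for $\mathsf{DLP}$, and for $\m F_n(\Z)$ and $\mathsf{LP_n}$ for each $n\geq 2$.
\end{theorem}

\begin{proof}
Only membership in coNP remains. By Lemma~\ref{l: known}, we may work in $\m F(\Z)$, in $\m F_n(\Z)$ or in $\m F_n(\mathbb Q\overrightarrow{\times}\Z)$. Let $w=l_t\cdots l_1$, where the $l_i$ are letters. By monotonicity, $1\leq w$ fails under an assignment iff there are points $q_0,\ldots,q_t$ with $q_t<q_0$ and $l_i(q_{i-1})\leq q_i$ for all $i$. If the variable of $l_i$ has value $f$, the last condition reads
$$f(q_{i-1}-j)\leq q_i-j\qquad\text{or}\qquad q_{i-1}-j\leq f(q_i-j),$$
according as the exponent of $l_i$ is $2j$ or $2j+1$. Introduce an unknown for each $q_i$ and for each of the $t$ function values mentioned.

It remains to say that, for each variable, the resulting finite set of argument--value pairs lies on the graph of an element of the algebra. This is a condition on any two pairs $(p,p')$ and $(q,q')$ of the set. For $\m F(\Z)$ it is $p\leq q\Rightarrow p'\leq q'$. For $\m F_n(\Z)$, by Lemma~\ref{l: known}(4), it is
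$$\lceil (p'-q')/n\rceil\leq\lceil (p-q)/n\rceil.$$
For $\m F_n(\mathbb Q\overrightarrow{\times}\Z)$, by Lemma~\ref{l: known}(3), the first coordinates of $p',q'$ must compare exactly as those of $p,q$ do and, when these are equal, the second coordinates must satisfy the displayed condition. Only the order of the first coordinates matters, so they may be taken to be integers.

In each case failure is expressed by an existential sentence of linear arithmetic over $\Z$ of polynomial size. Truth of such sentences is in NP, by the bounds on solutions in \cite{BT}.
\end{proof}

\section{No basis in finitely many variables}\label{s: basis}

A \emph{basis} for the pregroup inequalities of a class $\mathsf K$ is a set $B$ of pregroup inequalities valid in $\mathsf K$ such that every pregroup satisfying $B$ satisfies all of them. To rule out bases in $m$ variables, we construct a pregroup that satisfies all the $m$-variable inequalities of $\m F_n(\Z)$ but violates an inequality expressing the pigeonhole principle.

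Throughout this section $n\geq 2$ is fixed and $\Z_n=\Z/n\Z$. For $i,j\in\Z_n$, let $\delta(i,j)\in\{0,\ldots,n-1\}$ be the remainder of $j-i$. The map $\rho_i(p):=p+\delta(p,i)$ rounds an integer up to the residue class $i$. It is a positive idempotent of $\m F_n(\Z)$, it satisfies $\rho_i^{[j]}=\rho_{i+j}$, and $\rho_i^r$ rounds down to the class $i$.

\subsection{The pregroup of an $n$-space}

An \emph{$n$-space} is a set $X$ with an action $\xi\mapsto\xi+j$ of $\Z_n$ and a function $d:X\times X\to[0,\infty)$ such that
$$d(\xi,\xi)=0,\qquad d(\xi,\zeta)\leq d(\xi,\eta)+d(\eta,\zeta),\qquad d(\xi,\eta)+d(\eta,\xi-1)=n-1.$$
The basic example is $(\Z_n,\delta)$. Preorder $X\times\mathbb R$ by
$$(\xi,\alpha)\leq(\eta,\beta)\iff d(\xi,\eta)\leq\beta-\alpha,$$
and identify pairs that are below each other. Up to a sign, this is the familiar order on formal balls \cite{EH}. For $\xi,\eta\in X$ and $\lambda\in\mathbb R$, define a map on this poset by
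$$\tr\eta\lambda\xi(\zeta,\alpha):=\big(\eta,\ \alpha+d(\zeta,\xi)+\lambda\big).$$
By the triangle inequality, it preserves the preorder and is therefore well defined.

\begin{lemma}\label{l: triples}
These maps, together with the identity, form an $n$-periodic pregroup $\m P(X)$ under composition and the pointwise order. Moreover,
\begin{enumerate}
\item $\tr\eta\lambda\xi\tr{\eta'}{\lambda'}{\xi'}=\tr{\eta}{\lambda+\lambda'+d(\eta',\xi)}{\xi'}$,
\item $\tr\eta\lambda\xi^r=\tr{\xi}{1-n-\lambda}{\eta-1}$ and $\tr\eta\lambda\xi^\ell=\tr{\xi+1}{1-n-\lambda}{\eta}$,
\item $1\leq\tr\eta\lambda\xi$ iff $d(\xi,\eta)\leq\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) is immediate. For (2), we have $\tr\eta\lambda\xi(\zeta,\alpha)\leq(\zeta',\beta)$ iff
$$d(\zeta,\xi)+d(\eta,\zeta')+\lambda\leq\beta-\alpha,$$
that is, iff $(\zeta,\alpha)\leq(\xi,\beta-d(\eta,\zeta')-\lambda)$. Since $-d(\eta,\zeta')=d(\zeta',\eta-1)+1-n$, this gives the first formula. Applying the first formula to $\tr{\xi+1}{1-n-\lambda}{\eta}$ gives the second. So $\m P(X)$ is a pregroup, and it is $n$-periodic because $\tr\eta\lambda\xi^{[1]}=\tr{\eta+1}{\lambda}{\xi+1}$.

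For (3), positivity means that $d(\zeta,\eta)\leq d(\zeta,\xi)+\lambda$ for all $\zeta$. The case $\zeta=\xi$ is $d(\xi,\eta)\leq\lambda$, and it implies the other cases by the triangle inequality.
\end{proof}

For $X=\Z_n$, the map $p\mapsto(p\bmod n,\,p)$ embeds the chain $\Z$ in the poset. Call $\tr\eta\lambda\xi\in P(\Z_n)$ \emph{integral} if $\lambda$ is an integer in the class $\eta-\xi$. By Lemma~\ref{l: triples}, the integral triples are closed under products and both inverses. Each of them maps the copy of $\Z$ into itself, by $p\mapsto\rho_\xi(p)+\lambda$. Thus restriction to $\Z$ sends integral triples into $\m F_n(\Z)$ and preserves products and inverses.

Let $Y$ be a subset of an $n$-space $X$, closed under the action. A \emph{realization} of $Y$ is a random map $\chi:Y\to\Z_n$, on a finite probability space, such that for all $\xi,\eta\in Y$,
$$\chi(\xi+1)=\chi(\xi)+1\qquad\text{and}\qquad d(\xi,\eta)=\mathbb E\,\delta(\chi\xi,\chi\eta).$$
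For $n=2$ this expresses $d$ on $Y$ as an average of cut metrics, in the sense of \cite{DL}.

\begin{lemma}\label{l: average}
Let $\chi$ be a realization of $Y\subseteq X$, let $w$ be a non-empty word, and assign to its variables $x_i$ triples $\tr{\eta_i}{\lambda_i}{\xi_i}$ with $\xi_i,\eta_i\in Y$. Let $\tr\eta\lambda\xi$ be the value of $w$ computed by Lemma~\ref{l: triples}(1,2).
\begin{enumerate}
\item The same computation in $\m P(\Z_n)$, starting from $\tr{\chi\eta_i}{\lambda_i}{\chi\xi_i}$, gives a triple $\tr{\chi\eta}{\lambda_\chi}{\chi\xi}$ with $\mathbb E\lambda_\chi=\lambda$.
\item If $1\leq w$ holds in $\m F_n(\Z)$, then $1\leq\tr\eta\lambda\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\kappa_i$ be the number of occurrences of $x_i$ in $w$ with even exponent minus the number with odd exponent. Let $t$ be the total number of letters with odd exponent. The computation only copies and shifts outer entries, and these operations commute with $\chi$. It gives
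$$\lambda=\sum_i\kappa_i\lambda_i+t(1-n)+\sum_j d(\zeta_j,\zeta_j'),$$
where each pair $\zeta_j,\zeta_j'\in Y$ comes from two adjacent letters of $w$. The number $\lambda_\chi$ is given by the same formula with $\delta(\chi\zeta_j,\chi\zeta'_j)$ in place of $d(\zeta_j,\zeta'_j)$. Now take expectations.

(2) Evaluating $x_i$ as an arbitrary translation of $\Z$, and the other variables as $1$, shows that $\kappa_i=0$. So $\lambda_\chi$ does not depend on the $\lambda_i$. For each outcome of $\chi$ we may therefore change the $\lambda_i$ so that all the triples $\tr{\chi\eta_i}{\lambda_i}{\chi\xi_i}$ are integral. Then $\tr{\chi\eta}{\lambda_\chi}{\chi\xi}$ is integral, and its restriction $p\mapsto\rho_{\chi\xi}(p)+\lambda_\chi$ is positive by hypothesis. Hence $\lambda_\chi$ is a non-negative integer in the class $\chi\eta-\chi\xi$, and so $\lambda_\chi\geq\delta(\chi\xi,\chi\eta)$. Taking expectations gives $\lambda\geq d(\xi,\eta)$, and Lemma~\ref{l: triples}(3) applies.
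\end{proof}

\subsection{Inequalities adapted to the period}

In Section~\ref{s: complexity} a false variable was interpreted by the identity map. The averaging of Lemma~\ref{l: average} does not allow this, so we now need inequalities that can be refuted with $\rho_1$ for true and $\rho_0$ for false.

Let $\Gamma$ be a system without denials. For $p\in V$ and $1\leq j\leq n$ put
$$b:=c^{[n-1]},\qquad \hat p:=p^{[n]},\qquad T_j:=c^{[j-1]}\cdots c^{[1]}c,\qquad \tau_j(u):=b^rb^{[j-1]}\,u\,b.$$
The \emph{$n$-tests} of $\Gamma$ are the following terms, all of which are positive when the variables are:
\begin{itemize}
\item[(i)] $\tau_j(b^rT_jb)$, for $1\leq j\leq n-2$;
\item[(ii)] $\tau_j(\hat p^rT_j\hat p)$, for $p\in V$ and $2\leq j\leq n-1$;
\item[(iii)] $\tau_n(\hat p^r\hat p'^r\,b\,\hat p'\,q\,\hat p)$, for each split $q\to p\jn p'$ in $\Gamma$;
\item[(iv)] $\tau_n(p^{[n-1]}q)$, for each exclusion $\neg(p\mt q)$ in $\Gamma$.
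\end{itemize}
Let $k$ be their product, and let $\varepsilon^n_\Gamma$ be obtained from $c\leq kc^{rr}$ by substituting $x_px_p^\ell$ for each $p$. When $n=2$ there are no tests of kinds (i) and (ii), and $\tau_2=\tau$. So $\varepsilon^2_\Gamma$ is exactly $\varepsilon_\Gamma$.

\begin{lemma}\label{l: sound n}
If $\Gamma$ has no model, then $\varepsilon^n_\Gamma$ holds in $\mathsf{DLP}$, and $\varepsilon^2_\Gamma$ holds in $\mathsf{LP}$.
\end{lemma}

\begin{proof}
The second statement follows from Lemma~\ref{l: sound}. For the first, by Lemma~\ref{l: known}(1) we may assume that $c\leq kc^{rr}$ fails in $\m F(\Z)$, with the variables interpreted by positive idempotents. By Lemma~\ref{l: support}, some point is moved by $c$ and fixed by $k$, hence fixed by every test. Conjugating by a translation, we may assume that this point is $0$.

For every integer $i$ we have $b^rb^{[j-1]}(i)\geq b^rb(i-j+1)\geq i-j+1$. Therefore
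\begin{equation}\label{e: test}
u(0)<j\quad\text{for every test }\tau_j(u).
\end{equation}
Since $c(0)\geq 1$, each $c^{[i]}$ moves $i$. So $T_j(0)\geq j$, and $b$ moves $n-1$. If a positive $f$ fixes $j$, then $f^rT_jf(0)\geq f^r(j)\geq j$. By \eqref{e: test} for the tests (i) and (ii), it follows that $b$ moves all of $1,\ldots,n-1$ and that each $\hat p$ moves all of $2,\ldots,n-1$. The values of an idempotent are fixed points of it, so $b(1)\geq n$.

Declare $p$ true iff $p$ moves $0$, that is, iff $\hat p$ moves $n$. Then $c$ is true. If a split $q\to p\jn p'$ were violated, then $bq(0)\geq b(1)\geq n$, and both $\hat p$ and $\hat p'$ would fix $n$. The argument of the test (iii) would then send $0$ to a point $\geq n$, contrary to \eqref{e: test}. If an exclusion $\neg(p\mt q)$ were violated, then $\hat p$ would move all of $2,\ldots,n$, so that $\hat p(2)\geq n+1$. Then
$$p^{[n-1]}q(0)\geq p^{[n-1]}(1)=\hat p(2)-1\geq n,$$
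again contrary to \eqref{e: test}. So $\Gamma$ has a model.
\end{proof}

A truth assignment satisfies a split $q\to p\jn p'$ \emph{exactly} if either $q,p,p'$ are all false, or $q$ is true and just one of $p,p'$ is true.

\begin{lemma}\label{l: rounding}
Consider one $n$-test and a truth assignment to its variables in which $c$ is true. For a test of kind (iii) assume that the split is satisfied exactly, and for a test of kind (iv) assume that the exclusion is satisfied. If true variables are interpreted by $\rho_1$ and false ones by $\rho_0$, then the test fixes $0$.
\end{lemma}

\begin{proof}
Here $b=\rho_0$, $\hat p=p$, and $\tau_j(u)=\rho_0^r\rho_{j-1}u\rho_0$. So a test $\tau_j(u)$ fixes $0$ provided that $u(0)<j$. Also, $T_j=\rho_j\cdots\rho_1$ sends both $0$ and $1$ to $j$.

In (i), $u(0)=\rho_0^r(j)=0$. In (ii), $u(0)=p^r(j)\leq 1<j$.

In (iii) we have $p'^r\rho_0p'=p'$ for both $p'=\rho_0$ and $p'=\rho_1$, so $u=p^rp'qp$. If all three variables are false, then $u(0)=0$. If $q$ and $p$ are true, then $u(0)=\rho_1^r(n)=1$. If $q$ and $p'$ are true, then $u(0)=\rho_0^r(1)=0$.

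In (iv), if $p$ is true, then $q$ is false and $u=\rho_0$. If $p$ is false, then $u(0)=\rho_{n-1}(q(0))=n-1$.
\end{proof}

\subsection{The pigeonhole space}

Let $N\geq 3$, and consider \emph{pigeons} $0,\ldots,N$ and \emph{holes} $1,\ldots,N$. Besides $c$, the set $V$ contains, for each pigeon $i$, variables $h_{i,j}$ for $1\leq j\leq N$ and $g_{i,j}$ for $1<j<N$. We say that these variables \emph{belong} to $i$. Put $g_{i,1}:=c$ and $g_{i,N}:=h_{i,N}$. The system $\Gamma_N$ consists of the clauses
$$g_{i,j}\to h_{i,j}\jn g_{i,j+1}\quad(1\leq j<N),\qquad\quad \neg(h_{i,j}\mt h_{i',j})\quad(i\neq i').$$
In a model every pigeon $i$ would have some $h_{i,j}$ true, with different $j$ for different $i$. So $\Gamma_N$ has no model.

On the other hand, let $S$ be a set of at most $N$ pigeons, and let $\pi$ be an injection of $S$ into the holes. For $i\in S$, make $h_{i,j}$ true iff $\pi(i)=j$, and make $g_{i,j}$ true iff $\pi(i)\geq j$; also make $c$ true. Among the clauses that involve only pigeons from $S$, this assignment satisfies all the exclusions and satisfies all the splits exactly. We will choose $\pi$ at random. These locally consistent distributions are the ones used in proof complexity to bound the Sherali--Adams rank of the pigeonhole principle; see \cite{DMR}.

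Let $X_N=V\times\Z_n$, with $(p,j)$ written as $p+j$. Let $Y_S$ consist of the points $p+j$ such that $p$ is $c$ or belongs to a pigeon in $S$. For a uniformly random injection $\pi$ on $S$, define $\chi:Y_S\to\Z_n$ by $\chi(p+j)=1+j$ if $p$ is true and $\chi(p+j)=j$ if $p$ is false. Put
$$d(\xi,\eta):=\mathbb E\,\delta(\chi\xi,\chi\eta)\qquad(\xi,\eta\in Y_S).$$
This does not depend on $S$, since the restriction of a uniformly random injection is uniformly random. Any three points lie in some $Y_S$, so the axioms of an $n$-space follow by averaging those of $(\Z_n,\delta)$. By construction, $\chi$ is a realization of $Y_S$.

\begin{lemma}\label{l: pigeon}
The pregroup $\m P(X_N)$ satisfies every pregroup inequality in at most $N/2$ variables that holds in $\m F_n(\Z)$, but it does not satisfy $\varepsilon^n_{\Gamma_N}$.
\end{lemma}

\begin{proof}
Let $1\leq w$ be such an inequality, and fix an assignment in $\m P(X_N)$. Deleting the variables that are sent to the identity preserves validity in $\m F_n(\Z)$. So we may assume that $w$ is non-empty and that all its variables are sent to triples. These triples have at most $N$ outer entries, which therefore lie in one set $Y_S$. By Lemma~\ref{l: average}(2), the value of $w$ is positive.

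For the second statement, send $x_p$ to the positive idempotent $\tr p0p$; then $x_px_p^\ell$ has the same value. Both $b$ and $c^{rr}$ evaluate to the idempotent $e:=\tr{c-1}{0}{c-1}$. Every test begins with $b^r$ and ends with $b$, so its value has the form $\tr{c-1}{\lambda}{c-1}$.

The test involves a set $S$ of at most two pigeons. For each outcome of the realization $\chi$ of $Y_S$, the triple $\tr{\chi p}{0}{\chi p}$ is integral, and it restricts to $\rho_1$ or $\rho_0$ according as $p$ is true or false. Since $\chi(c-1)=0$, the corresponding value of the test is $\tr0{\lambda_\chi}0$, which sends $0$ to $\lambda_\chi$. By Lemma~\ref{l: rounding}, $\lambda_\chi=0$ for every outcome, so $\lambda=0$ by Lemma~\ref{l: average}(1).

Thus every test evaluates to $e$, and so does $kc^{rr}$. But $e$ fixes the point $(c-1,0)$, while $\tr c0c$ sends it to $(c,1)\not\leq(c-1,0)$. Hence $\varepsilon^n_{\Gamma_N}$ fails.
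\end{proof}

\subsection{The main theorem}

To treat all subvarieties of $\mathsf{DLP}$ at once, we use two results of Galatos and Santschi. They are not needed for the classes named in Corollary~\ref{c: basis}.

\begin{lemma}\textnormal{\cite{GS2}}\label{l: GS}
Every proper subvariety of $\mathsf{DLP}$ is contained in $\mathsf{LP_t}$ for some $t\geq 1$. If $t$ is the least period of an $\ell$-pregroup $\m L$ and $n$ is a prime dividing $t$, then $\m F_n(\Z)$ lies in the variety generated by $\m L$.
\end{lemma}

\begin{theorem}\label{t: basis}
Let $\mathsf V$ be a variety of $\ell$-pregroups. Assume that $\m F_2(\Z)\in\mathsf V$, or that $\mathsf V\subseteq\mathsf{DLP}$ and $\mathsf V$ does not consist of $\ell$-groups. Then the pregroup inequalities of $\mathsf V$ have no basis in finitely many variables.
\end{theorem}

\begin{proof}
In the first case put $n=2$. In the second case, Lemma~\ref{l: GS} gives $n\geq 2$ with $\m F_n(\Z)\in\mathsf V$. In both cases $\varepsilon^n_{\Gamma_N}$ holds in $\mathsf V$ for all $N\geq 3$, by Lemma~\ref{l: sound n}.

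Let $B$ be a set of pregroup inequalities in $m$ variables that hold in $\mathsf V$, and take $N\geq\max\{3,2m\}$. The members of $B$ hold in $\m F_n(\Z)$. By Lemma~\ref{l: pigeon}, $\m P(X_N)$ satisfies $B$ but not $\varepsilon^n_{\Gamma_N}$. So $B$ is not a basis.
\end{proof}

\begin{corollary}\label{c: basis}
No extension of Lambek's calculus by finitely many inequalities is sound and complete for $\m F(\Z)$, for $\mathsf{DLP}$ or for $\mathsf{LP}$. The same holds for $\m F_n(\Z)$ and for $\mathsf{LP_n}$, for every $n\geq 2$.
\end{corollary}

\begin{remark}
The restriction to $n\geq 2$ is necessary. Since free groups are orderable, $x^\ell=x^r$ is a basis for the pregroup inequalities of $\mathsf{LP_1}$. Also, Theorem~\ref{t: basis} concerns axioms only. We do not know whether finitely many rules with premises, such as the case $N=2$ of Lemma~\ref{l: root}, suffice to derive all the pregroup inequalities of $\m F(\Z)$.
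\end{remark}

\section{Grammars over $\ell$-pregroups}\label{s: grammars}

A \emph{pregroup grammar} assigns to each symbol of a finite alphabet a finite set of words, its \emph{types}, and distinguishes a variable $s$. Its \emph{language over} a class $\mathsf K$ consists of the strings $\sigma_1\cdots\sigma_m$ for which there are types $t_i$ of $\sigma_i$ such that $t_1\cdots t_m\leq s$ holds in $\mathsf K$. Over the class of all pregroups this language is context-free \cite{Bu1}.

A grammar has only finitely many letters at its disposal, so we first replace the unboundedly many variables of Section~\ref{s: complexity} by the words
$$A_i:=(y^i)^r\,xx^\ell\,y^i\qquad(i\geq 0),$$
which are positive in every pregroup.

\begin{lemma}\label{l: two variables}
Let $\mathsf K$ be a class of $\ell$-pregroups containing $\m F(\Z)$, and let $\Gamma$ be a system with variables $p_0,\ldots,p_m$. The inequality obtained from $c\leq k_\Gamma c^{rr}$ by substituting $A_i$ for each $p_i$ holds in $\mathsf K$ iff $\Gamma$ has no model.
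\end{lemma}

\begin{proof}
One direction is Lemma~\ref{l: sound}. Given a model, let $y$ be the translation of $\Z$ by $3$. Let $x$ send $3i$ to $3i+1$ whenever $p_i$ is true, and fix all other points. Then $x$ is a positive idempotent and $A_i(q)=x(q+3i)-3i$, so Lemma~\ref{l: countermodel} applies.
\end{proof}

Let $G$ be the following grammar. Its symbols are the letters $x^{(j)}$ and $y^{(j)}$ with $|j|\leq 4$, each having itself as its only type, a symbol $\#$ with the type $s$, and a symbol $\ast$ with the two types $A_0^r$ and $A_1^r$.

\begin{theorem}\label{t: grammar}
Over any class $\mathsf K$ of $\ell$-pregroups containing $\m F(\Z)$, the language of $G$ is $\Sigma_2^p$-hard and is not context-free. Over $\m F(\Z)$ it is $\Sigma_2^p$-complete.
\end{theorem}

\begin{proof}
If $s$ does not occur in $u$, then $su\leq s$ holds in $\mathsf K$ iff $u\leq 1$ does, as one sees by setting $s=1$.

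\emph{Complexity.} The following problem is $\Sigma_2^p$-complete \cite{St}: given a 3-CNF formula $\varphi$ and a set $U$ of its variables, decide whether some assignment to $U$ has no extension satisfying $\varphi$. Equivalently, we ask whether one literal $l$ can be chosen for each variable in $U$ so that $\Gamma_\varphi$, together with the denials $\neg l$ of the chosen literals, has no model.

Number the variables of $\Gamma_\varphi$ so that the two literals of each variable in $U$ are consecutive. For a given choice of literals, write the inequality of Lemma~\ref{l: two variables} as $c(k_\Gamma c^{rr})^r\leq 1$. Its left side is a word of polynomial length with exponents between $-4$ and $4$. It depends on the choice between the literals $p_i$ and $p_{i+1}$ only through the factor
$$A_{i+j}^r=(y^i)^r\,A_j^r\,(y^i)^{rr}\qquad(j\in\{0,1\}),$$
which comes from the denial. Replace each such middle factor $A_j^r$ by $\ast$, and put $\#$ in front. The resulting string is in the language iff the answer to the problem is positive. Over $\m F(\Z)$, membership in $\Sigma_2^p$ follows by guessing the types and using Theorem~\ref{t: complete}.

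\emph{Non-context-freeness.} Write $e=xx^\ell$, and let $R$ be the regular set of words
$$(y^{(-1)})^{i_1}\,e\,y^{i_2}\;\;e\;\;e^{rr}\;\;(y^{(-3)})^{i_3}\,e^{rr}\,(y^{(-2)})^{i_4}\;\;(y^{(1)})^{i_5}\,e^\ell\,y^{i_6}\;\;e^\ell,$$
where $i_1,\ldots,i_6\geq 0$. We call the six powers \emph{blocks}. We call the six factors $e,e,e^{rr},e^{rr},e^\ell,e^\ell$ \emph{cores}, and number them from the left. Let $L$ be the set of $w\in R$ such that $1\leq w$ holds in $\mathsf K$, that is, such that $\#w^r$ is in the language of $G$. If that language were context-free, then $L$ would be too.

Count a letter $y^{(j)}$ with the sign $(-1)^j$, and define the \emph{offset} of a core to be the signed count of such letters to its right. We first show that every $w\in L$ has two properties:
\begin{itemize}
\item[(a)] the total signed count is $0$;
\item[(b)] each of the cores $5$ and $6$ has the same offset as core $1$ or as core $2$.
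\end{itemize}
For (a), let $x$ be the identity and let $y$ range over the translations of $\Z$. Suppose that (b) fails for a core of offset $o$. Let $y$ be the translation by $3$, and let $x$ send $3o$ to $3o+1$ and fix all other points. By (a), $w$ is the product of its cores, each conjugated by the translation by three times its offset. After this conjugation, a core $e^\ell$ of offset $o$ sends both $0$ and $1$ to $0$. Every other core fixes $0$ and $1$, because no core $e$ has offset $o$. So $w(1)=0$, a contradiction.

When all six blocks have length $i$, the word is $ab\,b^{rr}a^{rr}a^\ell b^\ell$ for $a=A_i$ and $b=A_0$. It lies in $L$ by Lemma~\ref{l: root}, as in the proof of Theorem~\ref{t: law}. Its cores have the offsets $i,0,0,i,i,0$.

Suppose that $L$ is context-free. Take $i$ large, and apply Ogden's lemma \cite{Og} with the second block marked. Since the pumped words remain in $R$, each of the two pumped factors lies within one block. One of them is a non-empty part of the second block. By (a), the other has the same length and lies in a block of odd exponent. Pumping therefore shifts, by one common and arbitrarily large amount, the offsets of the cores between these two blocks. These cores form an interval $I$ that contains exactly one of the cores $1$ and $2$.

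For a large shift, two cores can have the same offset only if they had the same offset before and are both inside or both outside $I$. By (b), cores $1$ and $5$ are then on the same side of $I$, and so are cores $2$ and $6$. Thus $I$ meets $\{1,2,5,6\}$ in $\{1,5\}$ or in $\{2,6\}$, which is impossible for an interval.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} M. Barr, On subgroups of the Lambek pregroup, Theory Appl. Categ. 12 (2004), 262--269.

\bibitem{BT} I. Borosh, L. B. Treybig, Bounds on positive integral solutions of linear Diophantine equations, Proc. Amer. Math. Soc. 55 (1976), 299--304.

\bibitem{Bu1} W. Buszkowski, Lambek grammars based on pregroups, in: Logical Aspects of Computational Linguistics, Lecture Notes in Comput. Sci. 2099, Springer, 2001, 95--109.

\bibitem{Bu2} W. Buszkowski, Sequent systems for compact bilinear logic, Math. Log. Q. 49 (2003), 467--474.

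\bibitem{CGMS} A. Colacito, N. Galatos, G. Metcalfe, S. Santschi, From distributive $\ell$-monoids to $\ell$-groups, and back again, J. Algebra 601 (2022), 129--148.

\bibitem{DMR} S. Dantchev, B. Martin, M. Rhodes, Tight rank lower bounds for the Sherali--Adams proof system, Theoret. Comput. Sci. 410 (2009), 2054--2063.

\bibitem{Da} M. R. Darnel, Theory of Lattice-Ordered Groups, Marcel Dekker, 1995.

\bibitem{DL} M. Deza, M. Laurent, Geometry of Cuts and Metrics, Springer, 1997.

\bibitem{EH} A. Edalat, R. Heckmann, A computational model for metric spaces, Theoret. Comput. Sci. 193 (1998), 53--73.

\bibitem{GG1} N. Galatos, I. A. Gallardo, Distributive $\ell$-pregroups: generation and decidability, J. Algebra 648 (2024), 9--35; arXiv:2310.13175.

\bibitem{GG2} N. Galatos, I. A. Gallardo, Generation and decidability for periodic $\ell$-pregroups, arXiv:2403.05099.

\bibitem{GH} N. Galatos, R. Hor\v{c}\'{\i}k, Cayley's and Holland's theorems for idempotent semirings and their applications to residuated lattices, Semigroup Forum 87 (2013), 569--589.

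\bibitem{GJ} N. Galatos, P. Jipsen, Periodic lattice-ordered pregroups are distributive, Algebra Universalis 68 (2012), 145--150.

\bibitem{GJKP} N. Galatos, P. Jipsen, M. Kinyon, A. P\v{r}enosil, Lattice-ordered pregroups are semi-distributive, Algebra Universalis 82 (2021), article 16.

\bibitem{GJKO} N. Galatos, P. Jipsen, T. Kowalski, H. Ono, Residuated Lattices: An Algebraic Glimpse at Substructural Logics, Elsevier, 2007.

\bibitem{GM} N. Galatos, G. Metcalfe, Proof theory for lattice-ordered groups, Ann. Pure Appl. Logic 167 (2016), 707--724.

\bibitem{GS1} N. Galatos, S. Santschi, Axiomatizing small varieties of periodic $\ell$-pregroups, arXiv:2503.18660.

\bibitem{GS2} N. Galatos, S. Santschi, Proper varieties of distributive $\ell$-pregroups are periodic, arXiv:2610.16775.

\bibitem{La} J. Lambek, Type grammar revisited, in: Logical Aspects of Computational Linguistics, Lecture Notes in Comput. Sci. 1582, Springer, 1999, 1--27.

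\bibitem{La2} J. Lambek, Should pregroup grammars be adorned with additional operations?, Studia Logica 87 (2007), 343--358.

\bibitem{MS} G. Metcalfe, S. Santschi, Equational theories of idempotent semifields, Bull. Lond. Math. Soc. 57 (2025).

\bibitem{Og} W. Ogden, A helpful result for proving inherent ambiguity, Math. Systems Theory 2 (1968), 191--194.

\bibitem{St} L. J. Stockmeyer, The polynomial-time hierarchy, Theoret. Comput. Sci. 3 (1976), 1--22.

\end{thebibliography}

\end{document}
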